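\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qpb}{\overline{\Q}_{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\Fitt}{\mathrm{Fitt}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\reg}{\mathrm{reg}}
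\newcommand{\one}{\mathbf{1}}
\newcommand{\onto}{\twoheadrightarrow}

\numberwithin{equation}{section}

\title[Fitting invariants and Tamagawa numbers via commutative orders]{Noncommutative Fitting invariants\\and Tamagawa numbers\\via commutative orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A representation of a finite group $G$ over a commutative $\Z_{p}$-order $R$ turns reduced norms over $\Z_{p}[G]$ into ordinary determinants over $R$.
We show that these determinants lose no information: a central element of $\Q_{p}[G]$ is the reduced norm of a unit of $\Z_{p}[G]$ if and only if its value at every such representation is a unit of $R$.
Hence the noncommutative Fitting invariant of a finite module with a quadratic presentation is determined by classical Fitting ideals, and $K_{0}(\Z[G],\R)$ embeds in the relative $K$-group of a single commutative order.
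As a consequence, for every motive and every finite Galois extension of number fields, the equivariant Tamagawa number conjecture of Burns and Flach is equivalent to an instance of the earlier conjecture with commutative coefficients.
We prove a similar equivalence for main conjectures of noncommutative Iwasawa theory.
\end{abstract}

\section{Introduction}

Let $R$ be a commutative ring and let $M$ be an $R$-module with a quadratic presentation
\[
R^{b} \stackrel{h}{\longrightarrow} R^{b} \onto M.
\]
The Fitting ideal $\Fit_{R}(M)$ is generated by $\det(h)$; it annihilates $M$ and commutes with base change.
Now replace $R$ by $\Lambda=\Z_{p}[G]$, where $p$ is a prime and $G$ is a finite group.
The role of the determinant is then taken by the reduced norm $\nr(h)$, an element of the centre $\zeta(\Q_{p}[G])$.
Its class modulo $\nr(\Lambda^{\times})$ depends only on $M$ and gives the noncommutative Fitting invariant $\Fitt_{\Lambda}(M)$ of Nickel \cite{Nic10}.
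After multiplication by a certain ideal $\mathcal{H}(\Lambda)$ of $\zeta(\Lambda)$, it annihilates $M$.

Johnston and Nickel \cite{JN13} showed that the classical theory carries over to matrix rings over commutative rings.
They call an order `nice' if it is a direct sum of such rings and of maximal orders, and prove that $\Z_{p}[G]$ is nice only when $p$ does not divide the order of the commutator subgroup.
Otherwise one can enlarge $\Z_{p}[G]$ to a nice order in $\Q_{p}[G]$, but this costs a conductor.
For later developments, see \cite{Nic18} and \cite{BS20}.

The same division between commutative and noncommutative coefficients occurs in the conjectures that motivate this theory.
The Tamagawa number conjecture of Bloch and Kato \cite{BK90} was formulated for motives with commutative coefficients by Fontaine and Perrin-Riou \cite{FPR94} and by Kato \cite{Kat93}.
Burns and Flach \cite{BF01} extended it to noncommutative orders.
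For the order $\Z[G]$, where $G$ is the group of a Galois extension of number fields, their equivariant Tamagawa number conjecture (ETNC) asserts that a certain element of the relative $K$-group $K_{0}(\Z[G],\R)$ vanishes.
It is the source of the conjectural annihilators of class groups in \cite{Nic10}, and its Iwasawa-theoretic counterparts are the conjectures of \cite{CFKSV} and \cite{FK06}.

Over a maximal order, the ETNC reduces to commutative coefficients by Morita theory (see \cite[\S 4.5]{BF01}).
Over $\Z[G]$, induction theorems reduce it to smaller classes of groups (see \cite{GRW99}, for example), but these include all non-abelian $p$-groups.
Kato \cite{Kat05}, Ritter and Weiss \cite{RW11} and Kakde \cite{Kak13} described reduced norms of units in terms of abelian subquotients together with additional congruences.
These congruences have to be proved separately, and have been regarded as the specifically noncommutative content of the conjectures.
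This leads to the following questions.
\begin{enumerate}
\item Can $\nr(\Z_{p}[G]^{\times})$ be characterised using only determinants over commutative rings?
\item Is $\Fitt_{\Lambda}(M)$ determined by classical Fitting ideals?
\item Does the ETNC with commutative coefficients imply the ETNC with coefficients in $\Z[G]$?
\end{enumerate}
We answer all three affirmatively, for every $G$ and every $p$ (in (ii), for finite modules with a quadratic presentation).
The point is to allow nice orders that do not lie in $\Q_{p}[G]$.

The article is organised as follows.
In \S \ref{sec:main} we attach to a central element $u$ and a representation $\rho:G \to \Gl_{n}(R)$ over a commutative $\Z_{p}$-order a value $u(\rho)$, in such a way that $\nr(x)(\rho)=\det \rho(x)$.
The main result, Theorem \ref{thm:main}, is that
\[
u \in \nr(\Z_{p}[G]^{\times}) \quad \Longleftrightarrow \quad u(\rho) \in R^{\times} \textrm{ for all } R \textrm{ and } \rho .
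\]
We reduce this to the case of $p$-groups.
There the condition on the right says that $u$ is given by an integral power series in the matrix entries of a representation.
The series need not be invariant under conjugation, and it cannot be averaged because $\Gl_{n}$ is not linearly reductive in characteristic $p$.
Instead we add many copies of the regular representation.
In \S \ref{sec:square-zero} we show that the orbit is then so large that it satisfies only the obvious equations of low degree.
In \S \ref{sec:bounds} we rescale the augmentation ideal to make the terms of high degree negligible, and deduce that $u$ obeys every polynomial bound obeyed by reduced norms.
In \S \ref{sec:log} we use the integral logarithm of Oliver and Taylor to conclude that $u$ is a reduced norm.

In \S \ref{sec:fitting} we answer question (ii) and construct a commutative order $R_{G}$, depending only on $G$, with an injection
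\[
K_{0}(\Z[G],\R) \hookrightarrow K_{0}(R_{G},\R).
\]
In \S \ref{sec:etnc} we deduce that the ETNC for a motive and $\Z[G]$ is equivalent to the ETNC for a sum of Artin twists of the motive and $R_{G}$ (Theorem \ref{thm:etnc}), and we treat main conjectures in the same way.
These results are equivalences, and we do not verify the conjectures in any new case.
They show that the non-abelian congruences are already consequences of the commutative conjecture.

\subsection*{Notation and conventions}
We write $\zeta(A)$ for the centre of a ring $A$ and $M_{m \times n}(A)$ for the set of $m \times n$ matrices over $A$.
A \emph{commutative order} over $\Z$ or $\Z_{p}$ is a reduced commutative algebra that is free of finite rank as a module.
We let $\cO$ be the valuation ring of $\Qpb$ and $k=\overline{\F}_{p}$ its residue field, and write $|\cdot|$ for the $p$-adic absolute value.
The letters $W$ and $W'$ denote rings of integers in finite unramified extensions of $\Q_{p}$.
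The trivial and regular characters are denoted by $\one$ and $\reg$.
If $\Lambda$ is a $p$-adic group ring then $\nr(\Gl_{b}(\Lambda))=\nr(\Lambda^{\times})$ for all $b$ by \cite[Theorem (40.31)]{CR}; we use this without further comment.

\section{Reduced norms and commutative orders}\label{sec:main}

\subsection{Values of central elements}
Let $G$ be a finite group.
An element $t \in \zeta(\C_{p}[G])$ has a component $t_{\psi} \in \C_{p}$ at each irreducible character $\psi$.
For a character $\chi=\sum m_{\psi}\psi$ with all $m_{\psi} \geq 0$ (we allow $\chi=0$) put $t(\chi):=\prod t_{\psi}^{m_{\psi}}$.
If $t$ is invertible, the same formula defines $t(\chi)$ for virtual characters.
If $V$ has character $\chi$ then $\nr(x)(\chi)=\det(x \mid V)$ for all $x \in \C_{p}[G]$.

\begin{definition}
Let $u \in \zeta(\C_{p}[G])^{\times}$, let $R$ be a commutative $\Z_{p}$-order and let $\rho:G \to \Gl_{n}(R)$ be a homomorphism.
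We define $u(\rho) \in (\C_{p} \otimes_{\Z_{p}} R)^{\times}$ to be the element whose image under each $\Z_{p}$-algebra homomorphism $\iota:R \to \C_{p}$ is $u(\chi_{\iota})$, where $\chi_{\iota}$ is the character of $\iota \circ \rho$.
Equivalently, $u(\rho)=\det \rho(x)$ for any $x \in \C_{p}[G]$ with $\nr(x)=u$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ be a finite group, let $p$ be a prime and let $u \in \zeta(\C_{p}[G])^{\times}$.
The following are equivalent:
\begin{enumerate}
\item $u \in \nr(\Z_{p}[G]^{\times})$;
\item $u(\rho) \in R^{\times}$ for every commutative $\Z_{p}$-order $R$, every $n \geq 1$ and every $\rho:G \to \Gl_{n}(R)$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:Q8}
Neither nice orders in $\Q_{p}[G]$ nor abelian subquotients suffice to recognise reduced norms.
Let $G=Q_{8}$ with centre $\langle z \rangle$ and let $p=2$.
Let $u$ have component $1$ at the linear characters and $-1$ at the character of degree two.
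A nice order in $\Q_{2}[Q_{8}]$ has as a direct factor the maximal order of the quaternion division algebra, so it has a unit of reduced norm $u$.
If $\rho$ is induced from $\psi:H \to R^{\times}$ for a subgroup $H$, then $u(\rho)=\psi(z)$ when $|H|=4$ and $u(\rho)=1$ otherwise; so $u(\rho) \in R^{\times}$.
However, suppose that $u=\nr(x)$ with $x=\sum_{g}(a_{g}+b_{g}z)g \in \Z_{2}[Q_{8}]$, where $g$ runs over representatives of $Q_{8}/\langle z \rangle$.
Then $x$ maps to $1$ in $\Z_{2}[Q_{8}/\langle z \rangle]$, and so
\[
-1=\sum_{g}(a_{g}-b_{g})^{2} \equiv \sum_{g}(a_{g}+b_{g})^{2}=1 \pmod 4,
\]
a contradiction.
By Theorem \ref{thm:main}, some representation of $Q_{8}$ over a commutative order detects this.
\end{example}

\subsection{Reduction to $p$-groups}
Let $P$ be a finite $p$-group.
For $\rho:P \to \Gl_{n}(\cO)$ we write $u(\rho)$ for the value of $u$ at the character of $\rho$.

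\begin{definition}\label{def:admissible}
An element $u \in \zeta(W[1/p][P])$ is \emph{admissible} if
\begin{enumerate}
\item $u(\one)=1$ and $|u(\chi)|=1$ for all characters $\chi$; and
\item for all $n$ and all $\rho_{1},\ldots,\rho_{m}:P \to \Gl_{n}(\cO)$, the element $(u(\rho_{i}))_{i}$ of $\cO^{m}$ lies in the $W$-subalgebra generated by the entries of the matrices $(\rho_{i}(g))_{i} \in \Gl_{n}(\cO^{m})$ for $g \in P$.
\end{enumerate}
\end{definition}

The following result is proved in \S\S \ref{sec:square-zero}--\ref{sec:log}.

\begin{prop}\label{prop:p-groups}
If $u$ is admissible then $u \in \nr(W'[P]^{\times})$ for some $W' \supset W$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is clear that (i) implies (ii), so assume (ii).
Taking $R$ to be the ring of integers of a Galois splitting field, we see that $u(\chi) \in \cO^{\times}$ and $u(\sigma\chi)=\sigma u(\chi)$ for all $\chi$ and all $\sigma \in \Gal(\Qpb/\Q_{p})$.
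In particular, $u \in \zeta(\Q_{p}[G])$.
Let $m'$ be the prime-to-$p$ part of $|G|$ and let $W=\Z_{p}[\mu_{m'}]$.

First consider a subgroup $H=N \times P$ of $G$, where $P$ is a $p$-group and $p \nmid |N|$.
Then $W[N] \simeq \bigoplus_{\psi} M_{\psi(1) \times \psi(1)}(W)$, where $\psi$ runs over the irreducible characters of $N$.
Define $u^{\psi} \in \zeta(W[1/p][P])$ by $u^{\psi}(\chi)=u(\Ind_{H}^{G}(\psi \otimes \chi))$.
Given $\rho_{1},\ldots,\rho_{m}$ as in Definition \ref{def:admissible}, the $W$-algebra $R$ generated by their entries is a commutative $\Z_{p}$-order, and together they define $\rho:P \to \Gl_{n}(R)$.
Applying (ii) to $\Ind_{H}^{G}(\psi \otimes \rho)$ gives $(u^{\psi}(\rho_{i}))_{i} \in R$.
Hence $u^{\psi} \cdot \nr(c)^{-1}$ is admissible, where $c=u^{\psi}(\one) \in W^{\times}$.
By Proposition \ref{prop:p-groups} we have $u^{\psi}=\nr(x_{\psi})$ with $x_{\psi} \in W'[P]^{\times}$, and we may use one $W'$ for all $H$ and $\psi$.
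The matrices $\mathrm{diag}(x_{\psi},1,\ldots,1)$ define $y_{H} \in W'[H]^{\times}$ such that
\[
u(\Ind_{H}^{G}\theta)=\nr(y_{H})(\theta) \quad \textrm{for all virtual characters } \theta \textrm{ of } H.
\]

Now let $E=W'[1/p](\mu_{p})$, a tame Galois extension of $\Q_{p}$, with ring of integers $\cO_{E}$.
By the Witt--Berman induction theorem \cite[\S 12.6, Theorem 27]{Ser77} we can write $\one=\sum_{i} \pm \Ind_{H_{i}}^{G}\theta_{i}$, where $\theta_{i}$ is the character of some $\tau_{i}:H_{i} \to \Gl_{d_{i}}(\cO_{E})$ and $H_{i}=C \rtimes Q$.
Here $Q$ is a $q$-group for some prime $q$, the group $C$ is cyclic of order prime to $q$, and $Q$ acts on $C$ through power maps coming from $\Gal(E(\mu_{|G|})/E)$.
This Galois group is a $p$-group that fixes $\mu_{m'}$, so the action is trivial whether or not $q=p$.
Thus each $H_{i}$ has the form $N \times P$, and
\[
u(\chi)=\prod_{i} u\big(\Ind_{H_{i}}^{G}(\theta_{i} \cdot \Res\,\chi)\big)^{\pm 1}
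=\prod_{i} \nr(y_{H_{i}})(\theta_{i} \cdot \Res\,\chi)^{\pm 1}.
\]
The map $h \mapsto \tau_{i}(h)h$ induces a ring homomorphism $\cO_{E}[H_{i}] \to M_{d_{i} \times d_{i}}(\cO_{E}[G])$, and the image of $y_{H_{i}}$ has reduced norm $\chi \mapsto \nr(y_{H_{i}})(\theta_{i} \cdot \Res\,\chi)$.
Therefore $u \in \nr(\cO_{E}[G]^{\times})$.
Finally, Taylor's fixed point theorem (\cite[Chapter 8]{Tay84}; also see \cite[Theorem 10A]{Fro83}) states that
\[
\nr(\cO_{E}[G]^{\times}) \cap \zeta(\Q_{p}[G])=\nr(\Z_{p}[G]^{\times})
\]
for every finite tame Galois extension $E/\Q_{p}$.
This gives (i).
\end{proof}

\section{Tuples of matrices with zero products}\label{sec:square-zero}

Fix $r,s \geq 1$ and $n \geq 2r$.
Let $\Z[X]$ be the polynomial ring in the entries of $s$ generic $n \times n$ matrices $X_{1},\ldots,X_{s}$.
For a square matrix $X$ define $\sigma_{i}(X)$ by $\det(1+TX)=\sum_{i}\sigma_{i}(X)T^{i}$.
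Let $\mathfrak{a}$ be the homogeneous ideal generated by the entries of all products $X_{a}X_{b}$ and by all $\sigma_{i}(X_{a})$ with $i \geq 1$.
We use the same letter for the ideal it generates over any coefficient ring.

\subsection{Equations of low degree}
Let $\mathcal{C}$ be the set of tuples $(vM_{a}w)_{1 \leq a \leq s}$, where $M_{a} \in M_{r \times r}(k)$ is arbitrary and where $v \in M_{n \times r}(k)$ and $w \in M_{r \times n}(k)$ have rank $r$ and satisfy $wv=0$.
These are the tuples that are simultaneously conjugate to matrices supported in the upper right $r \times r$ corner.

\begin{prop}\label{prop:equations}
Every homogeneous $f \in k[X]$ of degree at most $r$ that vanishes on $\mathcal{C}$ lies in $\mathfrak{a}$.
\end{prop}

\begin{remark}
Equations for varieties of this kind go back to De Concini and Strickland \cite{DCS81}.
They are studied for algebras with radical square zero by Kinser and L\H{o}rincz \cite{KL18}, and by means of good filtrations in \cite{Lor20}.
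We include a proof of the precise statement that we need.
\end{remark}

We use the following facts about rational modules for a connected reductive group $H$ over $k$ (see \cite[II.4.13, II.4.17, II.4.21]{Jan03}).
Modules with a good filtration have vanishing $H^{1}$.
They are closed under extensions and tensor products, and the quotient of one by another again has a good filtration.
Moreover, the polynomial functions on a space of rectangular matrices have a good filtration for the product of the two general linear groups acting on it \cite[III.1.4]{ABW82}.
We also use Donkin's theorem \cite{Don94}: the polynomial invariants of representations of a quiver over $k$ are generated by the functions $\sigma_{i}$ of the products of matrices along oriented cycles.

\begin{proof}[Proof of Proposition \ref{prop:equations}]
Let $S$ be the polynomial ring over $k$ in the entries of generic matrices $v,w,M_{1},\ldots,M_{s}$ of the above sizes.
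The group $H=\Gl_{r} \times \Gl_{r}$ acts by $(v,w,M_{a}) \mapsto (vg^{-1},hw,gM_{a}h^{-1})$, and $S$ has a good filtration.
Define $\pi:k[X] \to S^{H}$ by $X_{a} \mapsto vM_{a}w$.
This map is injective in degrees at most $r$: a monomial of such a degree involves at most $r$ rows and $r$ columns, and every tuple supported on these has the form $(vM_{a}w)$.

Let $\mathfrak{q} \subset S$ be generated by the $r^{2}$ entries of $wv$.
The pairs $(v,w)$ with $wv=0$ and $v$ of rank $\varrho$ form a set of dimension $\varrho(n-\varrho)+rn$.
As $n \geq 2r$, this is strictly increasing for $0 \leq \varrho \leq r$, with maximum $2rn-r^{2}$.
So the generators of $\mathfrak{q}$ form a regular sequence.
The locus $\varrho=r$ is irreducible and smooth as a scheme, so $\mathfrak{q}$ is prime, and the pairs in which both $v$ and $w$ have rank $r$ are dense.
Hence $\pi(f) \in \mathfrak{q}^{H}$.

Let $Q$ be a new generic $r \times r$ matrix that transforms like $wv$, and let $k[Q]_{i}$ be the space of forms of degree $i$ in its entries.
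Substituting $wv$ for $Q$ gives exact sequences of $H$-modules
\begin{equation}\label{eqn:conormal}
0 \longrightarrow k[Q]_{i} \otimes \mathfrak{q} \longrightarrow k[Q]_{i} \otimes S \longrightarrow \mathfrak{q}^{i}/\mathfrak{q}^{i+1} \longrightarrow 0.
\end{equation}
Suppose that $S/\mathfrak{q}$ has a good filtration in degrees less than $j$.
The degree $j$ part of $\mathfrak{q}$ has a finite filtration with quotients $k[Q]_{i} \otimes (S/\mathfrak{q})_{j-2i}$ for $i \geq 1$, so it has a good filtration, and then so does $(S/\mathfrak{q})_{j}$.
By induction $\mathfrak{q}$ has a good filtration, and therefore \eqref{eqn:conormal} remains exact on taking $H$-invariants.
Applying this for $i=1,2,\ldots$ in turn, we find that $\pi(f)$ is obtained by substituting $Q=wv$ in a finite sum of elements of $S[Q]^{H}$ that are homogeneous of positive degree in $Q$.

Now $S[Q]$ is the coordinate ring of the representations of a quiver with vertices of dimensions $r$, $r$ and $1$.
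The arrows are $Q$, the $M_{a}$, the rows of $v$ and the columns of $w$.
Since the diagonal scalars act trivially, the invariants of the quiver are the $H$-invariants.
By Donkin's theorem, $S[Q]^{H}$ is generated by
\[
\textrm{the entries of } vM_{a_{1}}QM_{a_{2}} \cdots QM_{a_{l}}w
\quad \textrm{and the} \quad \sigma_{i}(M_{a_{1}}Q \cdots M_{a_{l}}Q),
\]
where $i,l \geq 1$.
On substituting $Q=wv$, these become the images under $\pi$ of the entries of $X_{a_{1}} \cdots X_{a_{l}}$ and of $\sigma_{i}(X_{a_{1}} \cdots X_{a_{l}})$.
Each generator that involves $Q$ thus gives an element of $\pi(\mathfrak{a})$.
Hence $\pi(f)=\pi(f')$ for some $f' \in \mathfrak{a}$, which we may take to be homogeneous of the same degree as $f$.
By injectivity, $f=f'$.
\end{proof}

\subsection{Functions on large orbits}
Choose monomials $h_{\beta}$, including $h_{0}=1$, whose images form a basis of the part of $\F_{p}[X]/\mathfrak{a}$ of degree at most $r$.
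Let $A=\cO \oplus J$ be an associative $\cO$-algebra in which $J$ is a two-sided ideal with $\cO$-basis $b_{1},\ldots,b_{s}$.
We view $\cO=A/J$ as an $A$-module.
For a representation $\rho:A \to M_{n \times n}(\cO)$ and $f \in \cO[X]$, write $f(\rho):=f(\rho(b_{1}),\ldots,\rho(b_{s}))$.
Let $\mathcal{D} \subset \cO[X]$ be the $\cO$-subalgebra generated by the $\sigma_{i}(X_{a})$.

\begin{lemma}\label{lem:orbits}
\begin{enumerate}
\item If $f \in \cO[X]$ has degree at most $r$ then there are $\Theta_{\beta} \in \mathcal{D}$ such that $f(\rho)=\sum_{\beta}\Theta_{\beta}(\rho)h_{\beta}(\rho)$ for all $\rho$.
\item If $\rho$ has $A^{r} \oplus \cO^{r}$ as a direct summand then for all $c_{\beta} \in \Qpb$ we have
\[
\sup_{g \in \Gl_{n}(\cO)} \Big| \sum_{\beta}c_{\beta}h_{\beta}(g\rho g^{-1}) \Big| = \max_{\beta}|c_{\beta}|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on the degree and may assume that $f$ is homogeneous.
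By Nakayama's lemma over $\Z_{p}$, we can write $f$ as an $\cO$-linear combination of the $h_{\beta}$ plus a homogeneous element of $\mathfrak{a}$.
On representations, $X_{a}X_{b}$ equals a fixed $\cO$-linear combination of $X_{1},\ldots,X_{s}$, so a multiple of one of its entries can be replaced by a polynomial of smaller degree.
In a term $\sigma_{i}(X_{a})f'$, the factor $f'$ has smaller degree.
The induction hypothesis applies in both cases.

(ii) We may assume that $\max|c_{\beta}|=1$.
Let bars denote reduction to $k$, and suppose that $f=\sum \bar{c}_{\beta}h_{\beta}$ vanishes on the $\Gl_{n}(k)$-orbit of $\bar{\rho}$.
Its top homogeneous part $f_{j}$ does not lie in $\mathfrak{a}$.
We shall show that $f_{j}$ vanishes on $\mathcal{C}$, contradicting Proposition \ref{prop:equations}.

Write $k^{n}=\bar{A}^{r} \oplus V_{+} \oplus V'$ as an $\bar{A}$-module, where $V_{+}=k^{r}$.
Let $V_{-}$ be the $k$-span of the standard generators $\epsilon_{1},\ldots,\epsilon_{r}$ of $\bar{A}^{r}$.
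Given $M_{1},\ldots,M_{s} \in M_{r \times r}(k)$, define a linear map $\lambda:\bar{J}^{\oplus r} \to V_{+}$ by sending $b_{a}\epsilon_{l}$ to the $l$th column of $M_{a}$.
Put $V_{0}=\{x-\lambda(x) \mid x \in \bar{J}^{\oplus r}\} \oplus V'$.
Then $k^{n}=V_{+} \oplus V_{0} \oplus V_{-}$, and the component $N_{a}:V_{-} \to V_{+}$ of $\bar{\rho}(b_{a})$ has matrix $M_{a}$.
If $g_{t}$ acts on the three summands by $t$, $1$ and $t^{-1}$, then
\[
g_{t}\bar{\rho}(b_{a})g_{t}^{-1}=t^{2}N_{a}+(\textrm{lower powers of } t).
\]
For $g \in \Gl_{n}(k)$, the coefficient of $t^{2j}$ in $f(gg_{t}\bar{\rho}g_{t}^{-1}g^{-1})=0$ is therefore $f_{j}((gN_{a}g^{-1})_{a})$.
Every element of $\mathcal{C}$ has the form $(gN_{a}g^{-1})_{a}$ for suitable $M_{a}$ and $g$.
\end{proof}

\section{Polynomial bounds}\label{sec:bounds}

In this section and the next, $P$ is a non-trivial finite $p$-group (Proposition \ref{prop:p-groups} is clear for the trivial group).
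Let $I$ be the augmentation ideal of $\Z_{p}[P]$ and put $I_{\cO}=\cO \otimes_{\Z_{p}} I$.
Since $I/pI$ is nilpotent, we can fix $\kappa \geq 2$ with $I^{\kappa} \subset pI$.
We put $\delta=|p|^{1/\kappa}$.

Let $Z=\zeta(\Qpb[P])$.
Every polynomial function on $Z$ is a finite sum $\phi(t)=\sum_{\chi}a_{\chi}t(\chi)$ over characters $\chi$ of $P$.
We define
\[
\phi^{\sharp}(y):=\phi(\nr(1+y)), \qquad \|\phi\|:=\sup_{y \in I_{\cO}}|\phi^{\sharp}(y)|.
\]
Then $\phi^{\sharp}$ is a polynomial in the coordinates of $y=\sum_{g \neq 1}y_{g}(g-1)$, and $\|\phi\|$ is the largest absolute value of a coefficient.
The supremum is attained at a point whose coordinates lie in some $W'$.

\begin{prop}\label{prop:bound}
If $u$ is admissible then $|\phi(u)| \leq \|\phi\|$ for every polynomial function $\phi$ on $Z$.
\end{prop}

We first express $u$ by power series.
Let $W[[Y]]$ be the power series ring in the entries of generic $n \times n$ matrices $Y_{g}$ for $1 \neq g \in P$.
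Call $\rho:P \to \Gl_{n}(\cO)$ \emph{small} if its reduction to $k$ is trivial.
A series $F \in W[[Y]]$ then has a value $F(\rho)$ at $Y_{g}=\rho(g)-1$.

\begin{lemma}\label{lem:series}
If $u$ is admissible then for each $n$ there exists $F \in W[[Y]]$ such that $F(\rho)=u(\rho)$ for all small $\rho$ of degree $n$.
\end{lemma}

\begin{proof}
For each small $\rho$, the condition $F(\rho)=u(\rho)$ defines a closed subset of the compact ring $W[[Y]]$.
By Definition \ref{def:admissible} (ii), any finitely many of these subsets contain a common polynomial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Write $\phi(t)=\sum_{\chi \in \Sigma}a_{\chi}t(\chi)$ with $\Sigma$ finite, and let $d=\max_{\chi \in \Sigma}\chi(1)$.
Choose $\varpi \in \cO$ with $\delta \leq |\varpi|<1$ and put
\[
J=\sum_{i \geq 1}\varpi^{-i}I_{\cO}^{i}, \qquad A=\cO \oplus J \subset \Qpb[P].
\]
As $I^{\kappa} \subset pI$, the terms with $i \geq \kappa$ are redundant.
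So $J$ is closed under multiplication, is free over $\cO$ of rank $s=|P|-1$, and satisfies
\begin{equation}\label{eqn:sandwich}
\varpi^{-1}I_{\cO} \subset J \subset \varpi^{-\kappa}I_{\cO}.
\end{equation}
Fix a basis $b_{1},\ldots,b_{s}$ of $J$ and put $\|\phi\|_{J}=\sup_{y \in J}|\phi^{\sharp}(y)|$.
Since $\phi^{\sharp}$ has degree at most $d$, we have $\|\phi\|_{J} \leq |\varpi|^{-\kappa d}\|\phi\|$.

Let $r \geq 1$ and $n=d+r|P|+r$.
For each $\chi \in \Sigma$ choose an $A$-lattice $V_{\chi}$ with character $\chi$, and let $\rho_{\chi}:A \to M_{n \times n}(\cO)$ be the representation on
\[
V_{\chi} \oplus A^{r} \oplus \cO^{r+d-\chi(1)}.
\]
Then $u(\rho_{\chi})=u(\chi)u(\reg)^{r}$.

Let $F$ be given by Lemma \ref{lem:series}.
By \eqref{eqn:sandwich}, each $g-1$ is $\varpi$ times an $\cO$-linear combination of the $b_{a}$.
Hence every $\rho:A \to M_{n \times n}(\cO)$ restricts to a small representation of $P$, and the terms of $F$ of degree $j$ become a polynomial in $\varpi^{j}\cO[X]$, where $X_{a}=\rho(b_{a})$.
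Truncating, we obtain $f \in \cO[X]$ of degree at most $r$ such that
\[
|f(\rho)-u(\rho)| \leq |\varpi|^{r+1} \quad \textrm{for all } \rho:A \to M_{n \times n}(\cO).
\]
Write $f(\rho)=\sum_{\beta}\Theta_{\beta}(\rho)h_{\beta}(\rho)$ as in Lemma \ref{lem:orbits} (i).
Both $u$ and the $\Theta_{\beta}$ are constant on the conjugates of $\rho_{\chi}$.
So Lemma \ref{lem:orbits} (ii), applied with $c_{0}=\Theta_{0}(\rho_{\chi})-u(\rho_{\chi})$ and $c_{\beta}=\Theta_{\beta}(\rho_{\chi})$ for $\beta \neq 0$, gives
\begin{equation}\label{eqn:approx}
|\Theta_{0}(\rho_{\chi})-u(\chi)u(\reg)^{r}| \leq |\varpi|^{r+1} \quad \textrm{for all } \chi \in \Sigma.
\end{equation}

We claim that $|\sum_{\chi}a_{\chi}\Theta(\rho_{\chi})| \leq \|\phi\|_{J}$ for every $\Theta \in \mathcal{D}$.
It suffices to treat $\Theta=\prod_{l}\sigma_{i_{l}}(X_{a_{l}})$.
Put $x(T)=\prod_{l}(1+T_{l}b_{a_{l}})$.
Then $\sum_{\chi}a_{\chi}\Theta(\rho_{\chi})$ is the coefficient of $\prod_{l}T_{l}^{i_{l}}$ in the polynomial
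\[
\sum_{\chi}a_{\chi}\det \rho_{\chi}(x(T))=\det(x(T) \mid A)^{r} \cdot \phi(\nr(x(T))).
\]
If all $T_{l} \in \cO$ then $x(T) \in 1+J$, and so this polynomial has absolute value at most $\|\phi\|_{J}$.
The same bound therefore holds for its coefficients, which proves the claim.

Since $|u(\reg)|=1$, the claim and \eqref{eqn:approx} show that
\[
|\phi(u)| \leq \max\Big\{ |\varpi|^{-\kappa d}\|\phi\|, \ |\varpi|^{r+1}\max_{\chi}|a_{\chi}| \Big\}.
\]
Now let $r \to \infty$ and then let $|\varpi| \to 1$.
\end{proof}

\section{From polynomial bounds to reduced norms}\label{sec:log}

We keep the notation of \S \ref{sec:bounds} and fix an admissible element $u$.

\begin{lemma}\label{lem:mod-p}
For each $D \geq 1$ there exist $W' \supset W$ and $x \in 1+W' \otimes I$ such that $u'=u \cdot \nr(x)^{-1}$ satisfies
\[
|\phi(u')-\phi(1)| \leq |p| \cdot \|\phi\|
\]
for all polynomial functions $\phi$ on $Z$ of degree at most $D$.
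\end{lemma}

\begin{proof}
The space $Z$ and the polynomial map $\nr$ are defined over $\Q_{p}$.
Let $C$ be the ring of those polynomials in $\Z_{p}[y_{g}]$ that equal $\phi^{\sharp}$ for some $\phi$ defined over $\Q_{p}$.
By Proposition \ref{prop:bound}, the rule $\phi^{\sharp} \mapsto \phi(u)$ is a well-defined ring homomorphism $e:C \to W$.
Let $C_{D} \subset C$ consist of the elements for which $\phi$ can be chosen of degree at most $D$, and let $f_{1},\ldots,f_{m}$ be a $\Z_{p}$-basis of $C_{D}$.
Both $C$ and $C_{D}$ are saturated in $\Z_{p}[y_{g}]$.
Hence $\cO \otimes C_{D}$ consists of all $\phi^{\sharp}$ with $\phi$ defined over $\Qpb$, of degree at most $D$ and with $\|\phi\| \leq 1$.

We regard the $f_{i}$ as functions on the group $1+I_{\cO}$.
For $x$ in this group, replacing $\phi(t)$ by $\phi(t \cdot \nr(x))$ preserves both the degree and $\|\phi\|$.
So $k \otimes C_{D}$ is a translation-stable space of functions on the unipotent algebraic group $U=1+k \otimes I$.
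The image of $(f_{1},\ldots,f_{m}):U \to k^{m}$ is therefore an orbit for a linear action of $U$, and is closed by the Kostant--Rosenlicht theorem \cite[Proposition 4.10]{Bor91}.
Its ideal is generated by the reductions of those polynomials $\Xi$ over $\Z_{p}$ for which $\Xi(f_{1},\ldots,f_{m}) \in p\Z_{p}[y_{g}]$.
For such $\Xi$ we have $\Xi(f_{1},\ldots,f_{m}) \in pC$, and so $\Xi(e(f_{1}),\ldots,e(f_{m})) \in pW$.
Thus the reduction of $(e(f_{i}))_{i}$ lies in the image of $U$.

Lifting a preimage, we obtain $x \in 1+W' \otimes I$ with $f_{i}(x) \equiv e(f_{i}) \bmod pW'$ for all $i$.
By linearity and Proposition \ref{prop:bound}, it follows that $|\phi(u)-\phi(\nr(x))| \leq |p| \cdot \|\phi\|$ for all $\phi$ of degree at most $D$.
Now replace $\phi(t)$ by $\phi(t \cdot \nr(x)^{-1})$.
\end{proof}

The eigenvalues of an element of $I_{\cO}$ in any representation have absolute value at most $\delta$.
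So $\nr(1+I_{\cO})$ is contained in the polydisc
\[
\mathbb{D}=\{t \in Z \mid |t_{\psi}-1| \leq \delta \textrm{ for all irreducible } \psi\}.
\]
For $t \in \mathbb{D}$ define numbers $\ell_{c}(t)$, indexed by the conjugacy classes $c$ of $P$, by
\[
\sum_{c}\ell_{c}(t)\psi(c)=\log t_{\psi} \quad \textrm{for all irreducible } \psi.
\]
If $t=\nr(x)$ with $x \in 1+I_{\cO}$, then $\ell_{c}(t)$ is the sum over $c$ of the coefficients of $\log x$.
Let $\varphi$ be the Frobenius automorphism of $W'$.
The integrality of the logarithm of Oliver and Taylor \cite[Theorem 6.2]{Oli88} says that
\begin{equation}\label{eqn:oliver-taylor}
\ell_{c}(t)-\frac{1}{p}\sum_{b^{p}=c}\varphi(\ell_{b}(t)) \in W' \quad \textrm{for all } t \in \nr(1+W' \otimes I),
\end{equation}
where the sum is over the classes $b$ whose elements have $p$th powers in $c$.

\begin{proof}[Proof of Proposition \ref{prop:p-groups}]
Let $|P|=p^{m}$.
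For a class $c \neq \{1\}$ and $j \geq 0$ put $\lambda_{c,j}=\sum_{b^{p^{j}}=c}\ell_{b}$; then $\lambda_{c,0}=\ell_{c}$ and $\lambda_{c,m+1}=0$.
Define functions $\theta_{c,0},\ldots,\theta_{c,m}$ on $\mathbb{D}$ recursively by
\begin{equation}\label{eqn:ghost}
p^{i}\lambda_{c,m-i}=\sum_{l=0}^{i}p^{l}\theta_{c,l}^{\,p^{i-l}} \qquad (0 \leq i \leq m).
\end{equation}
At a point of $\nr(1+W' \otimes I)$, summing \eqref{eqn:oliver-taylor} gives $\lambda_{c,j}-p^{-1}\varphi(\lambda_{c,j+1}) \in W'$ for all $j$.
So the numbers $w_{i}=p^{i}\lambda_{c,m-i}$ lie in $W'$ and satisfy $w_{i} \equiv \varphi(w_{i-1}) \bmod p^{i}$.
By Dwork's lemma \cite[Lemma 17.6.1]{Haz78} they are the ghost components of a Witt vector over $W'$.
In other words, every $\theta_{c,i}$ takes values in $W'$ on $\nr(1+W' \otimes I)$, for every $W'$.

Each $\theta_{c,i}$ is a polynomial without constant term in the functions $\log t_{\psi}$.
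Truncating the logarithms, we find polynomial functions $\phi_{c,i}$ with $|\phi_{c,i}-\theta_{c,i}| \leq |p|$ on $\mathbb{D}$.
By the previous paragraph, $\|\phi_{c,i}\| \leq 1$.
Let $D \geq 1$ bound the degrees of all the $\phi_{c,i}$, and let $x$ and $u'$ be given by Lemma \ref{lem:mod-p}.

Taking $\phi=t_{\psi}-1$ in that lemma gives $|u'_{\psi}-1| \leq |p|\delta$, so that $u' \in \mathbb{D}$.
Taking $\phi=\phi_{c,i}$ and using $\theta_{c,i}(1)=0$ gives $|\theta_{c,i}(u')| \leq |p|$.
Since $p^{a} \geq a+1$ for all $a \geq 0$, the case $i=m$ of \eqref{eqn:ghost} now shows that $|\ell_{c}(u')| \leq |p|$.
As $u'$ is defined over $W'[1/p]$, we conclude that $\ell_{c}(u') \in pW'$ for all $c \neq \{1\}$.

Choose $g_{c} \in c$ and put
\[
y=\sum_{c \neq \{1\}}\ell_{c}(u')(g_{c}-1) \in pW' \otimes I.
\]
Since $u'(\one)=1$, we have $\sum_{c}\ell_{c}(u')=0$, and so $\psi(y)=\log u'_{\psi}$ for all $\psi$.
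The series $\exp(y)$ converges to a unit of $W'[P]$ because $p^{i}/i! \in \Z_{p}$ and $I$ is topologically nilpotent.
Finally, $|p|\delta<|p|^{1/(p-1)}$ for all $p$, including $p=2$, and therefore $\nr(\exp(y))_{\psi}=\exp(\log u'_{\psi})=u'_{\psi}$.
Hence $u=\nr(x\exp(y))$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Fitting invariants and relative $K$-groups}\label{sec:fitting}

\subsection{Fitting invariants}
Let $G$ be any finite group, let $\Lambda=\Z_{p}[G]$ and let $M$ be a $\Lambda$-module.
Given $\rho:G \to \Gl_{n}(R)$, the row vectors $R^{n}$ form a right $\Lambda$-module, and we put $M(\rho):=R^{n} \otimes_{\Lambda} M$.
Then $\Fit_{R}(M(\rho))$ is the Fitting ideal of $M_{n \times n}(R) \otimes_{\Lambda} M$ in the sense of \cite[\S 2]{JN13}.

\begin{theorem}\label{thm:fitting}
Let $M$ be a finite $\Lambda$-module with a quadratic presentation $h$, and let $\theta \in \zeta(\Q_{p}[G])^{\times}$.
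The following are equivalent, where $\rho$ runs over all representations of $G$ over commutative $\Z_{p}$-orders $R$:
\begin{enumerate}
\item $\theta \in \nr(h) \cdot \nr(\Lambda^{\times})$;
\item $\Fit_{R}(M(\rho))=\theta(\rho)R$ for all $\rho$;
\item $\theta(\rho) \in \Fit_{R}(M(\rho))$ for all $\rho$, and $\theta(\reg) \in \#M \cdot \Z_{p}^{\times}$.
\end{enumerate}
If these hold then $\theta$ generates $\Fitt_{\Lambda}(M)$ and $\mathcal{H}(\Lambda) \cdot \theta$ annihilates $M$.
\end{theorem}

\begin{proof}
The module $M(\rho)$ is presented by the square matrix $\rho(h)$, so its Fitting ideal is generated by $\nr(h)(\rho)$.
Put $u=\theta \cdot \nr(h)^{-1}$.
Then (ii) says that $u(\rho) \in R^{\times}$ for all $\rho$, which is equivalent to (i) by Theorem \ref{thm:main}.
Since $\nr(h)(\reg) \in \#M \cdot \Z_{p}^{\times}$, assertion (iii) says that $u(\rho) \in R$ for all $\rho$ and that $u(\reg)$ is a unit.
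This follows from (ii).
Conversely, it implies that every $u_{\psi}$ is integral and hence a unit, so that $u(\rho) \in R^{\times}$.
The last assertion follows from (i) and \cite[Theorem 4.2]{Nic10}.
\end{proof}

\begin{remark}
As pointed out in \cite[\S 2]{Nic18}, knowing that $\theta$ generates the maximal Fitting invariant of $M$ is in general not enough to conclude (i).
Thus the classical Fitting ideals in (ii) carry at least as much information as the noncommutative invariant.
By (iii), one divisibility over commutative rings and one formula for the order of $M$ suffice.
\end{remark}

\subsection{Relative $K$-groups}
For an order $\Lambda$ and a field $F$ containing its base ring, let $K_{0}(\Lambda,F)$ be the relative $K$-group of $\Lambda \to F \otimes \Lambda$ (see \cite[\S 40]{CR}).
Let $R$ be a commutative $\Z_{p}$-order.
Projective modules over $R$ or over $\Z_{p}[G]$ are determined by their extensions to $\C_{p}$ (for the latter see \cite[Theorem (32.1)]{CR}).
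So the localisation sequence gives
\begin{align*}
K_{0}(\Z_{p}[G],\C_{p}) &\simeq \zeta(\C_{p}[G])^{\times}/\nr(\Z_{p}[G]^{\times}),\\
K_{0}(R,\C_{p}) &\simeq (\C_{p} \otimes R)^{\times}/R^{\times}.
\end{align*}
A representation $\rho:G \to \Gl_{n}(R)$ induces a map $\rho_{*}$ between these groups, by extension of scalars to $M_{n \times n}(R)$ followed by Morita equivalence.
It sends the class of $u$ to that of $u(\rho)$.
In the same way, a representation over a commutative $\Z$-order $R$ induces $\rho_{*}:K_{0}(\Z[G],\R) \to K_{0}(R,\R)$.

\begin{theorem}\label{thm:K0}
Let $G$ be a finite group.
There are finitely many commutative $\Z$-orders $R_{i}$ and representations $\rho_{i}:G \to \Gl_{n_{i}}(R_{i})$ such that, with $R_{G}=\bigoplus_{i}R_{i}$, the induced maps
\[
K_{0}(\Z[G],\R) \longrightarrow K_{0}(R_{G},\R)
\quad \textrm{and} \quad
K_{0}(\Z_{p}[G],\C_{p}) \longrightarrow K_{0}(\Z_{p} \otimes R_{G},\C_{p})
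\]
are injective, the second for every prime $p$.
\end{theorem}

We need to pass from $p$-adic to global representations.

\begin{lemma}\label{lem:global}
Let $R$ be a commutative $\Z_{p}$-order and let $\rho:G \to \Gl_{n}(R)$.
Suppose that $u \in \zeta(\Q_{p}[G])^{\times}$ satisfies $u(\one) \in \Z_{p}^{\times}$ and $u(\rho) \notin R^{\times}$.
Then there are a commutative $\Z$-order $R'$ and $\rho':G \to \Gl_{n+1}(R')$ with $u(\rho') \notin (\Z_{p} \otimes R')^{\times}$.
\end{lemma}

\begin{proof}
Choose a number field $E$ that splits $G$ and a prime $\mathfrak{p}$ of $E$ above $p$ such that $E_{\mathfrak{p}} \otimes R \simeq E_{\mathfrak{p}}^{m}$ for some $m$.
Since $u(\rho) \in \Q_{p} \otimes R$, it remains a non-unit or non-integral after tensoring $R$ with $\cO_{E_{\mathfrak{p}}}$.
So we may assume that $R$ is an $\cO_{E_{\mathfrak{p}}}$-order in $E_{\mathfrak{p}}^{m}$.
Then $\Q_{p} \otimes R^{n}$ is the completion at $\mathfrak{p}$ of an $E^{m}[G]$-module $V$, in which we fix an $\cO_{E}^{m}[G]$-lattice $V_{0}$.
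Let $R' \subset E^{m}$ and $V' \subset V$ be the $\cO_{E}$-lattices whose completions are $R$ and $R^{n}$ at $\mathfrak{p}$, and agree with those of $\cO_{E}^{m}$ and $V_{0}$ elsewhere.
Then $R'$ is an order and $V'$ is an $R'[G]$-module that is projective of rank $n$ over $R'$.
As $R'$ is noetherian of dimension one, $V' \oplus (\bigwedge^{n}V')^{-1}$ is free.
Letting $G$ act trivially on the second summand, we obtain $\rho'$.
The ring $R$ is a direct factor of $\Z_{p} \otimes R'$, and the component of $u(\rho')$ in this factor is $u(\rho)u(\one)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K0}]
Begin with one representation for each irreducible character of $G$, over the ring of integers of a sufficiently large number field.
Suppose that these all kill the class of $u \in \zeta(\C_{p}[G])^{\times}$.
As at the start of the proof of Theorem \ref{thm:main}, $u$ is then a unit of the maximal order $\mathfrak{z}_{p}$ of $\zeta(\Q_{p}[G])$.
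The group $\mathfrak{z}_{p}^{\times}/\nr(\Z_{p}[G]^{\times})$ is finite, since $\nr(\Z_{p}[G]^{\times})$ is open, and it is trivial if $p \nmid |G|$.
For each $p$ dividing $|G|$ and each non-trivial class in this group, Theorem \ref{thm:main} and Lemma \ref{lem:global} provide a representation over a commutative $\Z$-order that does not kill the class.
Adding these finitely many representations makes the second map injective for all $p$.

The first map is then injective because the natural homomorphism
\[
K_{0}(\Z[G],\R) \longrightarrow \prod_{p} \ \prod_{j:\R \hookrightarrow \C_{p}} K_{0}(\Z_{p}[G],\C_{p})
\]
is injective \cite[Lemma 2.1]{BB03} and is compatible with each $\rho_{i,*}$.
\end{proof}

\section{Tamagawa numbers and main conjectures}\label{sec:etnc}

\subsection{The equivariant Tamagawa number conjecture}
Let $L/K$ be a finite Galois extension of number fields with group $G$ and let $M$ be a motive over $K$.
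Then $M_{L}=h^{0}(\Spec(L)) \otimes M$ has an action of $\Q[G]$ and a projective $\Z[G]$-structure.
Burns and Flach \cite[\S 4]{BF01} define an element
\[
T\Omega(M_{L},\Z[G]) \in K_{0}(\Z[G],\R)
\]
that compares the leading term of the equivariant $L$-function with a refined Euler characteristic, and the ETNC asserts that it vanishes.
The definition presupposes the meromorphic continuation of the $L$-function and the standard conjectures on motivic cohomology listed in \cite[\S 3]{BF01}.
We assume these, so that the ETNC has a meaning; for Tate motives no assumption is needed.

For $\rho:G \to \Gl_{n}(R)$ with $R$ a commutative $\Z$-order, let
\[
M(\rho):=(\Q \otimes R)^{n} \otimes_{\Q[G]} M_{L}.
\]
This is an Artin twist of $M$ with coefficients in $\Q \otimes R$, and it has a projective $R$-structure.
The assertion $T\Omega(M(\rho),R)=0$ is an instance of the conjecture with commutative coefficients of \cite{Kat93}.
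With the notation of Theorem \ref{thm:K0}, put $M_{G}=\bigoplus_{i}M(\rho_{i})$.

\begin{theorem}\label{thm:etnc}
The following are equivalent:
\begin{enumerate}
\item the ETNC holds for the pair $(M_{L},\Z[G])$;
\item the ETNC holds for $(M(\rho),R)$ for every representation $\rho$ of $G$ over a commutative $\Z$-order $R$;
\item the ETNC holds for the single pair $(M_{G},R_{G})$.
\end{enumerate}
For each prime $p$, the same is true of the $p$-parts of these conjectures.
\end{theorem}

\begin{proof}
By \cite[Theorem 4.1]{BF01}, a homomorphism of orders $\mathfrak{A} \to \mathfrak{B}$ sends the element $T\Omega$ of a motive with a projective $\mathfrak{A}$-structure to that of its extension of scalars to $\mathfrak{B}$.
We apply this to $\rho:\Z[G] \to M_{n \times n}(R)$.
The Morita equivalence between $M_{n \times n}(R)$ and $R$ is multiplication by the matrix unit $e_{11}$.
This exact functor commutes with the realisations, cohomology complexes and comparison maps that define $T\Omega$, and it identifies reduced norms with determinants.
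Hence
\[
T\Omega(M(\rho),R)=\rho_{*}\big(T\Omega(M_{L},\Z[G])\big).
\]
So (i) implies (ii), which clearly implies (iii), and (iii) implies (i) by Theorem \ref{thm:K0}.
For the $p$-parts we apply the same argument to the images in $K_{0}(-,\C_{p})$ under each embedding $\R \hookrightarrow \C_{p}$.
\end{proof}

\begin{corollary}
If the Tamagawa number conjecture with coefficients in commutative orders holds for all Artin motives, then the ETNC holds for $(h^{0}(\Spec(L)),\Z[\Gal(L/K)])$ for every finite Galois extension of number fields $L/K$.
\end{corollary}

\begin{remark}
In particular, the annihilators of class groups obtained from the ETNC in \cite[\S 7]{Nic10} are already predicted by the commutative conjecture.
The orders $R$ cannot be restricted to maximal orders, nor the representations to those induced from characters of subgroups: Example \ref{ex:Q8} shows that the second assertion of Theorem \ref{thm:K0} would then fail.
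\end{remark}

\subsection{Main conjectures}
Let $\mathcal{G}$ be a compact $p$-adic Lie group with a surjection $\mathcal{G} \to \Gamma \simeq \Z_{p}$.
Fix a topological generator $\gamma$ of $\Gamma$ and identify $\Z_{p}[[\Gamma]]$ with $\Z_{p}[[T]]$ by $\gamma=1+T$.
Let $\Lambda=\Z_{p}[[\mathcal{G}]]$ and let $\Lambda_{S^{*}}$ be its localisation at the canonical Ore set of \cite{CFKSV}.
Let $\mathcal{Q}$ be the field of fractions of $\cO \otimes_{\Z_{p}} \Z_{p}[[T]]$.
For each Artin representation $\rho$ with character $\chi$, the map $g \mapsto \rho(g) \otimes \bar{g}$, where $\bar{g}$ is the image of $g$ in $\Gamma$, induces a homomorphism $\Phi_{\chi}:K_{1}(\Lambda_{S^{*}}) \to \mathcal{Q}^{\times}$ (see \cite[\S 3]{CFKSV}).

A main conjecture concerns two objects.
The first is a characteristic element $\xi \in K_{1}(\Lambda_{S^{*}})$ of an arithmetic module or complex, which is well-defined modulo the image of $K_{1}(\Lambda)$.
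The second is a family of one-variable $p$-adic $L$-functions.
This is a homomorphism $\mathcal{L}$ from the group of virtual Artin characters of $\mathcal{G}$ to $\mathcal{Q}^{\times}$ such that
\[
\mathcal{L}(\chi \otimes \eta)(T)=\mathcal{L}(\chi)(\eta(\gamma)(1+T)-1)
\]
for all characters $\eta$ of $\Gamma$ of finite order.
The map $\chi \mapsto \Phi_{\chi}(\xi)$ has the same properties.
In the following result, (i) is the noncommutative main conjecture for $(\xi,\mathcal{L})$, and (ii) consists of main conjectures over the commutative rings $R[[T]]$.

\begin{theorem}\label{thm:imc}
For any $\xi$ and $\mathcal{L}$ as above, the following are equivalent:
\begin{enumerate}
\item there is $x \in K_{1}(\Lambda)$ such that $\Phi_{\chi}(x\xi)=\mathcal{L}(\chi)$ for all Artin characters $\chi$;
\item for every Artin representation $\rho:\mathcal{G} \to \Gl_{n}(R)$ over a commutative $\Z_{p}$-order, there is a unit of $R[[T]]$ whose image under each $\iota:R \to \cO$ is $\mathcal{L}(\chi_{\iota})/\Phi_{\chi_{\iota}}(\xi)$.
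\end{enumerate}
\end{theorem}

\begin{proof}
If (i) holds then the determinant of the image of $x$ under $g \mapsto \rho(g) \otimes \bar{g}$ is the required unit.
Conversely, assume (ii).
Then $w_{\chi}=\mathcal{L}(\chi)/\Phi_{\chi}(\xi)$ is a unit power series over the integers of a finite extension of $\Q_{p}$.
Put $u(\chi)=w_{\chi}(0)$.
For each finite quotient $G$ of $\mathcal{G}$, the restriction of $u$ to the characters of $G$ satisfies condition (ii) of Theorem \ref{thm:main}.
Since $\Lambda^{\times} \to \Z_{p}[G]^{\times}$ is surjective, the set of $x \in \Lambda^{\times}$ with $\Phi_{\chi}(x)(0)=u(\chi)$ for all characters $\chi$ of $G$ is non-empty.
These sets are closed and decrease as $G$ grows, so by compactness they have a common element $x$.
Replacing $\chi$ by $\chi \otimes \eta$, we see that $\Phi_{\chi}(x)$ and $w_{\chi}$ agree at $T=\eta(\gamma)-1$ for all $\eta$ of finite order.
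By the Weierstrass preparation theorem they are equal.
\end{proof}

\end{document}
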